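\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{Notation}[theo]{Notation}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\H{\mathbb H}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\CC{\mathcal C}
\def\PP{\mathcal P}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\He{\operatorname{He}}

\begin{document}

\title[Hermite polynomials and interlaced processes]{Hermite polynomials, minors of invariant matrices and interlaced determinantal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defosseux proved that the spectra of the main minors of a unitarily, orthogonally or symplectically invariant matrix with given eigenvalues follow the uniform law on a Gelfand--Tsetlin polytope, or a projection of it. She deduced that a large class of minor processes are determinantal. We give a short proof of both theorems, the same for the three groups, with multiple eigenvalues allowed. It rests on the orthogonality of Hermite polynomials and uses neither representations nor the Harish-Chandra formula.
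\vspace{0.3cm}\\
{\sc R\'esum\'e.} Nous red\'emontrons les th\'eor\`emes de Defosseux sur les mineurs des matrices al\'eatoires invariantes. La preuve, commune aux trois familles de groupes classiques, repose sur l'orthogonalit\'e des polyn\^omes d'Hermite.
\end{abstract}
\maketitle

\section{Introduction}

The eigenvalues of the successive main minors of a Hermitian matrix interlace. In 2001, Baryshnikov \cite{Bar} showed that for a unitarily invariant matrix with given spectrum, they are uniformly distributed subject to this constraint. Johansson and Nordenstam \cite{JN}, and Okounkov and Reshetikhin \cite{OR}, found that for the GUE they form a determinantal process. Defosseux \cite[Theorems 3.4 and 6.3]{Def} extended both facts to the Lie algebras of all the classical compact groups, and the second one to a large class of ensembles, with an explicit kernel.

Our purpose is to prove these two theorems by elementary means. They are Theorems \ref{theoGT} and \ref{theodet} below. Besides the spectral theorem, Andr\'eief's identity and the first properties of Schur and Hermite polynomials, we quote only the eigenvalue density of a Gaussian matrix.

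Here is the idea. A Gaussian measure defines a scalar product on homogeneous polynomials, for which composing with an orthogonal projection is adjoint to restricting to a subspace. Taking a minor is such a projection. Schur polynomials of the spectrum are orthogonal for this scalar product, because Hermite polynomials are orthogonal, and they are stable under restriction. Hence averaging a Schur polynomial of the minor over an orbit just multiplies it by a ratio of factorials. The same ratio appears when one takes primitives of monomials, that is, when one integrates over interlacing points.

There are two parts. In the first one, section 2 fixes the setting, section 3 deduces the uniform law from the averaging formula, and section 4 obtains the correlation kernel from the integration lemma of section 3. The second part proves the averaging formula.

Three approaches to the uniform law should be compared with this one. The proof in \cite{Def} combines the formulas of Weyl and Harish-Chandra, a semiclassical limit due to Heckman and the classical branching rules. Faraut \cite{Far} and Zubov \cite{Zub} find the law of a minor from the Harish-Chandra formula \cite{HC} and divided differences. Lastly, one can compute the Jacobian of a secular equation, as in \cite{Bar} for complex matrices and in Forrester and Nordenstam \cite{FN} for Gaussian antisymmetric ones. This is short in the complex case, but it is done separately for each field and parity, and we know of no quaternionic version. Our argument needs none of these tools. For the kernel, \cite{Def} discretizes and applies the Eynard--Mehta type lemma of \cite{BFPS}; we only handle finite matrices.

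Several ingredients are borrowed. The statement of Lemma \ref{ortho} is a known equivalent of the Harish-Chandra formula, as Miglioli \cite{Mig1} explains for the unitary group; we prove it directly. In \cite{Mig2} he uses the same scalar product, together with that formula, to project orbit measures on a Cartan subalgebra. The Gaussian description of the scalar product is classical \cite{Jan}, as are Hermite polynomials of a spectrum \cite{BF}; see also \cite{AB}. Lemma \ref{integration} is the usual way of computing Gelfand--Tsetlin volumes (compare \cite{FN}). Inserting point masses in section 4 is a device of Tracy and Widom \cite{TW}, and the linear algebra there is a reduced form of that in \cite{BR,BFPS}. Our contribution is the direct route from Hermite orthogonality to the law of the minors.

\begin{Notation}
The field $\F$ is $\C$, $\R$ or $\H$. To a matrix size $n$ we attach a \emph{level} $\bar n$, according to the table
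$$\begin{array}{c|cccc}
\F & K_n & \bar n & \kappa & c\\ \hline
\C & U(n) & n & 1 & 1\\
\R & O(n) & n & 2 & 1\\
\H & Sp(n) & 2n+1 & 2 & 2
\end{array}$$
We always write $N=\bar n$, so that the size $n-1$ has level $N-c$. We put $\ell_k=\lfloor k/\kappa\rfloor$, and $J=\R$ if $\kappa=1$, $J=(0,\infty)$ if $\kappa=2$. Finally $e_m(x)=x^m/m!$ for $m\ge0$ and $e_m=0$ for $m<0$. Empty determinants equal $1$.
\end{Notation}

\part{\sc Minor processes}

\section{Invariant matrices and invariant polynomials}

\subsection{Spectra}
Let $\PP_n=\PP_n(\F)$ be the real vector space of the matrices $iX$, where $X$ is $n\times n$ with entries in $\F$ and $X^*=-X$. Quaternions are written as $2\times2$ complex blocks, so these are complex Hermitian matrices. The group $K_n$ acts by conjugation and preserves the scalar product $b\tr(MM')$, where $b=1/\kappa$. The \emph{main minor} $\pi_kM\in\PP_k$ is the upper left $k\times k$ corner of $M$, counted in entries from $i\F$.

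The \emph{spectrum} $\sigma(M)$ is the list of the $\ell_N$ largest eigenvalues of $M$. When $\kappa=2$, the other eigenvalues are their opposites, together with $0$ if $\F=\R$ and $n$ is odd. The spectrum belongs to the chamber
$$\CC_N=\{\lambda\in\R^{\ell_N}:\ \lambda_1\ge\dots\ge\lambda_{\ell_N},\ \text{ and }\lambda_{\ell_N}\ge0\text{ if }\kappa=2\},$$
whose interior points are called \emph{regular}. For $\lambda\in\R^{\ell_N}$, let $\Omega(\lambda)\in\PP_n$ be block diagonal with blocks
$$\lambda_j\quad(\F=\C),\qquad \begin{pmatrix}0&i\lambda_j\\-i\lambda_j&0\end{pmatrix}\quad(\F=\R),\qquad \begin{pmatrix}\lambda_j&0\\0&-\lambda_j\end{pmatrix}\quad(\F=\H),$$
completed by a zero if needed. By the spectral theorem, $M$ is $K_n$-conjugate to $\Omega(\sigma(M))$. A random matrix is \emph{invariant} if its law is preserved by $K_n$. Given that its spectrum is $\lambda$, it is then distributed as $U\Omega(\lambda)U^*$, with $U$ Haar distributed in $K_n$.

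We use two classical formulas. The spectrum of a standard Gaussian vector of $\PP_n$ has a density on $\CC_N$ proportional to
\begin{equation}\label{weyl}
\Delta_N(\lambda)^2e^{-|\lambda|^2/2},\qquad \Delta_N(\lambda)=\det\big(\lambda_j^{N-\kappa i}\big)_{i,j\le\ell_N}.
\end{equation}
This is the Jacobian of diagonalization, see \cite[Thm.~I.5.17]{Hel}. Andr\'eief's identity \cite{And} states that, if the products $f_ig_j$ are integrable for a measure $\nu$ on $J$,
\begin{equation}\label{andreief}
\int_{\lambda_1>\dots>\lambda_\ell}\det(f_i(\lambda_j))\det(g_i(\lambda_j))\,\nu^{\otimes\ell}(d\lambda)=\det\Big(\int f_ig_j\,d\nu\Big)_{i,j\le \ell}.
\end{equation}

\subsection{Schur polynomials}
For a partition $\mu$ with at most $\ell_k$ parts and $x\in\R^{\ell_k}$, let
$$a^k_\mu(x)=\det\big(e_{k-\kappa i+\kappa\mu_i}(x_j)\big)_{i,j\le\ell_k},\qquad d_k=a^k_\emptyset,\qquad w_k(\mu)=\prod_{i=1}^{\ell_k}\frac{(k-\kappa i+\kappa\mu_i)!}{(k-\kappa i)!}.$$
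Write $x^\kappa=(x_1^\kappa,x_2^\kappa,\dots)$. The definition of the Schur polynomial $s_\mu$ as a quotient of determinants \cite[I.3]{Mac} reads
\begin{equation}\label{schur}
\frac{a^k_\mu(x)}{d_k(x)}=\frac{s_\mu(x^\kappa)}{w_k(\mu)}.
\end{equation}
As usual, $s_\mu=0$ when $\mu$ has more parts than there are variables.

Put $S_\mu(M)=s_\mu(\sigma(M)^\kappa)$. Since $\sum_j\sigma_j(M)^{\kappa p}=b\tr M^{\kappa p}$, this is an invariant polynomial on $\PP_n$, homogeneous of degree $\kappa|\mu|$. Conversely, if $f$ is an invariant polynomial, then $f(\Omega(\lambda))$ is a symmetric polynomial in $\lambda^\kappa$. So the $S_\mu$, for $\mu$ with at most $\ell_N$ parts, form a basis of the invariant polynomials. Adding a variable equal to zero does not change $s_\mu$, hence
\begin{equation}\label{stable}
S_\mu(M\oplus0)=S_\mu(M),\qquad M\in\PP_{n-1}.
\end{equation}

\section{The uniform law on Gelfand--Tsetlin polytopes}

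\begin{defn}
For $\lambda\in\CC_N$, the polytope $\Gamma_N(\lambda)$ consists of the arrays $x=(x^{(1)},\dots,x^{(N)})$, with $x^{(k)}\in\R^{\ell_k}$ and top row $x^{(N)}=\lambda$, such that
\begin{equation}\label{interlace}
x^{(k+1)}_{i+1}\le x^{(k)}_i\le x^{(k+1)}_i,\qquad k<N,\quad i\le\ell_k .
\end{equation}
When $i+1>\ell_{k+1}$, which only happens for $\kappa=2$, the left-hand term is read as $0$.
\end{defn}

The uniform law on a polytope is the normalized Lebesgue measure on it, taken in its affine span. For $\F=\C$ and $\F=\H$, $\Gamma_N(\lambda)$ is the polytope $GT_n(\lambda)$ of \cite{Def}. In the quaternionic case, our rows $2k$ and $2k+1$ are numbered $k-\frac12$ and $k$ there.

For $\F=\R$, \cite{Def} works with $SO(n)$ and keeps track of signs. A matrix of $\PP_k(\R)$ is $SO(k)$-conjugate to $\Omega(z)$ for a unique $z$, its \emph{radial part}, which equals its spectrum except that the last entry may be negative when $k$ is even. Conjugation by $V\in O(k)$ multiplies that entry by $\det V$. For a radial part $\lambda$, the polytope $GT_n(\lambda)$ consists of the arrays with top row $\lambda$ obtained from those of $\Gamma_n(|\lambda|)$ by giving arbitrary signs to the last entries of the even rows $k<n$. Here $|\lambda|$ is taken entrywise.

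\begin{theo}\label{theoGT}
$(i)$ Let $\lambda\in\CC_N$, let $U$ be Haar distributed in $K_n$ and $M=U\Omega(\lambda)U^*$. Let $x$ be uniform on $\Gamma_N(\lambda)$. Then $(\sigma(\pi_kM))_{1\le k\le n}$ has the same law as $(x^{(\bar k)})_{1\le k\le n}$.

$(ii)$ Let $\F=\R$, let $\lambda$ be a radial part and let $U$ be Haar distributed in $SO(n)$. Then the array of the radial parts of the main minors of $U\Omega(\lambda)U^*$ is uniform on $GT_n(\lambda)$.
\end{theo}

The matrices enter through the following averaging formula, proved in section 5.

\begin{prop}\label{average}
Let $n\ge2$ and let $M$ be as in $(i)$. If $\mu$ has at most $\ell_{N-c}$ parts, then
$$\E\big[S_\mu(\pi_{n-1}M)\big]=\frac{w_{N-c}(\mu)}{w_N(\mu)}\,s_\mu(\lambda^\kappa).$$
\end{prop}

The polytopes enter through the next lemma. We write $x\prec y$ when $y_{j+1}<x_j\le y_j$ for every entry $x_j$ of $x$, a missing $y_{j+1}$ being read as $0$. We call $F$ a \emph{$\nu$-primitive} of $f$ if $F(y)-F(y')=\int_{(y',y]}f\,d\nu$ for $y'<y$.

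\begin{lem}\label{integration}
Let $y\in\CC_{k+1}$ be regular, $\ell=\ell_k$, and let $F_1,\dots,F_\ell$ be $\nu$-primitives of $f_1,\dots,f_\ell$. If $\ell_{k+1}=\ell+1$, put $F_{\ell+1}=1$. If $\ell_{k+1}=\ell$, suppose that $F_i(0)=0$ for all $i$. Then
$$\int_{x\prec y}\det(f_i(x_j))_{i,j\le\ell}\ \nu^{\otimes\ell}(dx)=\det(F_i(y_j))_{i,j\le\ell_{k+1}}.$$
\end{lem}
\begin{proof}
Integrating column by column, the left-hand side is $\det(F_i(y_j)-F_i(y_{j+1}))_{i,j\le\ell}$. On the right-hand side, subtract from each column the following one. If there is a row of ones, it becomes $(0,\dots,0,1)$ and we expand along it.
\end{proof}

Since $e_{m+1}'=e_m$, the lemma gives for the Lebesgue measure
\begin{equation}\label{step}
\int_{x\prec y}a^k_\mu(x)\,dx=a^{k+1}_\mu(y).
\end{equation}
Iterating with $\mu=\emptyset$ shows that $\Gamma_k(y)$ has volume $d_k(y)$ for regular $y$.

\medskip
\noindent{\sc Proof of Theorem \ref{theoGT}.}
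\emph{Regular spectra.} We use induction on $n$, the case $n=1$ being trivial. Let $\beta=x^{(N-c)}$. It is almost surely regular, and given $\beta$, the rows of $x$ up to $N-c$ are uniform on $\Gamma_{N-c}(\beta)$, whose volume is $d_{N-c}(\beta)$. Applying (\ref{step}) $c$ times, we get
$$\E\Big[\frac{a^{N-c}_\mu(\beta)}{d_{N-c}(\beta)}\Big]=\frac{a^N_\mu(\lambda)}{d_N(\lambda)}.$$
By (\ref{schur}) and Proposition \ref{average}, this says that $\E[s_\mu(\beta^\kappa)]=\E[S_\mu(\pi_{n-1}M)]$. The symmetric polynomials in $\beta^\kappa$ separate the points of $\CC_{N-c}$, and both variables are bounded. By the Stone--Weierstrass theorem, $\sigma(\pi_{n-1}M)$ has the law of $\beta$. Now $\pi_{n-1}M$ is invariant under $K_{n-1}$, so the induction hypothesis applies to it conditionally on its spectrum. This proves $(i)$ for regular $\lambda$.

\smallskip
\emph{Arbitrary spectra.} Fix a regular $\rho$. The law of the spectra of the minors is continuous in $\lambda$. So it suffices to show that the uniform law on $\Gamma_N(\lambda+\varepsilon\rho)$ tends to the uniform law on $\Gamma_N(\lambda)$ as $\varepsilon\downarrow0$.

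Put $\lambda_j=0$ for $j>\ell_N$. On $\Gamma_N(\lambda)$ we have $\lambda_{i+N-k}\le x^{(k)}_i\le\lambda_i$. Call this entry \emph{frozen} if the two bounds agree, and \emph{free} otherwise. The zeros in (\ref{interlace}) count as frozen. The two neighbours in (\ref{interlace}) of a frozen entry are frozen at the same value. The array whose entry $(k,i)$ is the mean of $\lambda_i,\dots,\lambda_{i+N-k}$ lies in $\Gamma_N(\lambda)$ and satisfies (\ref{interlace}) strictly at each free entry. Hence $\Gamma_N(\lambda)$ has nonempty interior in the space of the free entries.

On $\Gamma_N(\lambda+\varepsilon\rho)$, keep the free entries as coordinates, and write each frozen entry as its value on $\Gamma_N(\lambda)$ plus $\varepsilon y^{(k)}_i$. This affine change preserves uniformity. At the frozen entries, (\ref{interlace}) becomes the same inequalities for $y$, with top row $\rho$. They define a bounded polytope $Y$ which does not depend on $\varepsilon$. It has positive volume, since it contains a coordinate projection of $\Gamma_N(\rho)$. At the free entries, the inequalities tend to those of $\Gamma_N(\lambda)$. So in these coordinates our polytopes stay in a bounded set, and their indicator functions converge almost everywhere to that of $\Gamma_N(\lambda)\times Y$. Dominated convergence finishes the proof of $(i)$.

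\smallskip
\emph{Signs.} Let $\eta_1,\eta_2,\dots$ be independent uniform signs, independent of $U$. The matrix $\diag(1,\dots,1,\eta_n)U$ is Haar distributed in $O(n)$ and yields the same minors of order $k<n$ as $U$. So the absolute values of the array in $(ii)$ are given by $(i)$. Next, conjugation by $\diag(\eta_1,\dots,\eta_{n-1},\eta_1\cdots\eta_{n-1})\in SO(n)$ preserves the law of the matrix. Its only effect on the array is to multiply the last entry of each even row $k<n$ by $\eta_1\cdots\eta_k$. These products are independent uniform signs, which proves $(ii)$. \qed

\section{The correlation kernel}

Let $\ell=\ell_N$. Let $\psi_1,\dots,\psi_\ell$ be measurable real functions vanishing outside $J$, such that $z^m\psi_j(z)$ is integrable for all $m\ge0$. We consider an invariant random matrix $M$ in $\PP_n$ whose spectrum has a density on $\CC_N$ proportional to
\begin{equation}\label{classK}
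d_N(\lambda)\det(\psi_j(\lambda_i))_{i,j\le\ell}.
\end{equation}
This is the class $\mathcal K$ of \cite{Def}, where the $\psi_j$ are also assumed continuous. Put $\psi_j^{[0]}=\psi_j$ and
$$\psi_j^{[m]}(z)=\int_z^\infty e_{m-1}(u-z)\psi_j(u)\,du\qquad(m\ge1),$$
$$Q_j(y)=\alpha\int_{\R^{\ell-1}}d_N(u_1,\dots,u_{j-1},y,u_{j+1},\dots,u_\ell)\prod_{i\ne j}\psi_i(u_i)\,du_i,$$
where $\alpha^{-1}=\int_{\R^\ell}d_N(u)\prod_i\psi_i(u_i)\,du_i$. We denote by $Q_j^{(m)}$ the $m$-th derivative of the polynomial $Q_j$.

\begin{theo}\label{theodet}
The point process $\sum_{r=1}^n\sum_i\delta_{(r,\sigma_i(\pi_rM))}$ on $\{1,\dots,n\}\times J$ is determinantal. With respect to the product of the counting and Lebesgue measures, its $p$-th correlation function is $\det(K(\xi_a,\xi_b))_{a,b\le p}$, where
$$K((r,z),(s,y))=-e_{c(s-r)-1}(y-z)1_{\{y\ge z\}}+\sum_{j=1}^{\ell}\psi_j^{[c(n-r)]}(z)\,Q_j^{(c(n-s))}(y).$$
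\end{theo}

\begin{proof}
Let $A_{ij}=\int e_{N-\kappa i}\psi_j$. By (\ref{andreief}), the integral of (\ref{classK}) over $\CC_N$ is $\det A$, which is therefore nonzero. Integrating column by column gives $\alpha^{-1}=\det A$, and then Cramer's rule gives
\begin{equation}\label{cramer}
Q_j=\sum_i(A^{-1})_{ji}\,e_{N-\kappa i}.
\end{equation}
By Theorem \ref{theoGT}, the spectra of the minors are distributed as the rows $\bar1,\dots,\bar n$ of an array with density
$$D(x)=\frac{\det(\psi_j(x^{(N)}_i))}{\det A}\,1_{\{x^{(1)}\prec\dots\prec x^{(N)}\}},\qquad x^{(N)}\text{ regular}.$$
Since $\bar s-\bar r=c(s-r)$, it is enough to treat the process formed by all the $N$ rows, and to find for it the kernel $K$ with $c$ replaced by $1$ and $n$ by $N$.

Fix distinct points $\xi_a=(r_a,z_a)\in\{1,\dots,N\}\times J$, $1\le a\le p$, and parameters $t_a\ge0$. Let
$$\nu_k=\text{Lebesgue}+\sum_{a:\,r_a=k}t_a\delta_{z_a},\qquad Z(t)=\int D(x)\prod_{k,i}\nu_k(dx^{(k)}_i).$$
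The coefficient of $t_1\cdots t_p$ in the polynomial $Z$ is obtained by placing each $z_a$ at an entry of row $r_a$, in all possible ways, and integrating $D$ over the other entries. It is thus the $p$-th correlation function at $(\xi_1,\dots,\xi_p)$.

To compute $Z$, put $\phi((r,z),(s,y))=e_{s-r-1}(y-z)1_{\{y\ge z\}}$, which vanishes unless $r<s$. For $i\le\ell$ define, recursively in $k$,
\begin{equation}\label{rec}
f_i^k(y)=e_{k-\kappa i}(y)+\sum_af_i^{r_a}(z_a)\,t_a\,\phi(\xi_a,(k,y)).
\end{equation}
Then $f_i^k=0$ for $k<\kappa i$ and $f_i^{\kappa i}=1$. For $k\ge\kappa i$, the function $f_i^{k+1}$ is a $\nu_k$-primitive of $f_i^k$, the terms with $r_a=k$ accounting for the atoms. It vanishes at $0$ when $\kappa=2$, because $z_a>0$. So Lemma \ref{integration} integrates out the rows $1,\dots,N-1$ one after the other, and leaves $\det(f_i^N(x^{(N)}_j))$. By (\ref{andreief}),
$$Z(t)=\det\Big(\int f_i^N\psi_j\,d\nu_N\Big)\Big/\det A .$$
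Introduce $T=\diag(t_a)$ and the matrices
$$F_{ia}=f_i^{r_a}(z_a),\quad P_{ia}=e_{r_a-\kappa i}(z_a),\quad \Phi_{ab}=\phi(\xi_a,\xi_b),\quad \Psi_{aj}=\psi_j^{[N-r_a]}(z_a).$$
By (\ref{rec}), we have $F=P+FT\Phi$ and $\int f_i^N\psi_j\,d\nu_N=(A+FT\Psi)_{ij}$. As $T\Phi$ is nilpotent, $\det(I-T\Phi)=1$. Using $\det(I+BC)=\det(I+CB)$, we obtain
$$Z(t)=\det\big(I+A^{-1}P(I-T\Phi)^{-1}T\Psi\big)=\det\big(I+T(\Psi A^{-1}P-\Phi)\big).$$
The coefficient of $t_1\cdots t_p$ is $\det(\Psi A^{-1}P-\Phi)$. Finally $(A^{-1}P)_{jb}=Q_j^{(N-r_b)}(z_b)$ by (\ref{cramer}), so the entries of this matrix are the $K(\xi_a,\xi_b)$.
\end{proof}

\begin{rem}
By (\ref{cramer}), $(Q_j)$ is the basis of the span of the $e_{N-\kappa i}$ such that $\int Q_i\psi_j=\delta_{ij}$. This gives the biorthogonal form of the kernel \cite[Corollary 6.4]{Def}. For a deterministic regular spectrum $\lambda$, the same proof applies to the minors of order $r<n$, with $\delta_{\lambda_j}(du)$ in place of $\psi_j(u)\,du$.
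\end{rem}

\part{\sc Averages over orbits}

\section{Hermite polynomials and the averaging formula}

\subsection{A scalar product}
Let $\He_m$ be the monic Hermite polynomials. They are orthogonal for the standard Gaussian law on $\R$, and $\He_m$ has squared norm $m!$ and the parity of $m$.

Let $G$ be a standard Gaussian vector in a Euclidean space $V$, with orthonormal coordinates $v_i$. For a polynomial $f=\sum_\gamma f_\gamma v^\gamma$, homogeneous of degree $m$, let $\hat f=\sum_\gamma f_\gamma\prod_i\He_{\gamma_i}(v_i)$. This is the only polynomial which differs from $f$ by terms of degree less than $m$ and is orthogonal, for the law of $G$, to all polynomials of degree less than $m$. In particular it does not depend on the coordinates. For $f$ and $g$ homogeneous of the same degree, put
$$[f,g]=\E\big[\hat f(G)\hat g(G)\big]=\sum_\gamma\gamma!\,f_\gamma g_\gamma .$$
The first expression shows that this scalar product is invariant under the isometries of $V$. Let $\pi$ be the orthogonal projection on a subspace $W$. The second expression, in coordinates adapted to $W$, shows that
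\begin{equation}\label{adjoint}
[f\circ\pi,g]_V=[f,g|_W]_W
\end{equation}
for $f$ defined on $W$ and $g$ defined on $V$.

\begin{lem}\label{ortho}
On $\PP_n$ we have $[S_\mu,S_\theta]=\delta_{\mu\theta}\,w_N(\mu)$, for all partitions $\mu$ and $\theta$ of the same size with at most $\ell_N$ parts.
\end{lem}
\begin{proof}
Put $m_i=N-\kappa i+\kappa\mu_i$ and
$$H_\mu(M)=\frac{\det(\He_{m_i}(\lambda_j))_{i,j\le\ell_N}}{\Delta_N(\lambda)},\qquad\lambda=\sigma(M).$$
Expanding the $\He_{m_i}$ into monomials shows that $H_\mu$ equals $S_\mu$ plus a linear combination of $S_\theta$ with $|\theta|<|\mu|$. In particular $H_\emptyset=1$, and the $H_\theta$ with $|\theta|<|\mu|$ span the invariant polynomials of degree less than $\kappa|\mu|$.

Let $\theta$ be of any size, with exponents $m'_i$. The denominators cancel the factor $\Delta_N^2$ in (\ref{weyl}), so (\ref{andreief}) gives
$$\E[H_\mu(G)H_\theta(G)]=C\det\Big(\int_J\He_{m_i}(u)\He_{m'_j}(u)\,e^{-u^2/2}du\Big)=C'\,\delta_{\mu\theta}\prod_im_i!\,.$$
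When $\kappa=2$ we used that the integrand is even. The constant $C'$ is determined by $\mu=\theta=\emptyset$, and the right-hand side is $\delta_{\mu\theta}\,w_N(\mu)$.

Thus $H_\mu$ is orthogonal to the invariant polynomials of lower degree. Since $H_\mu$ and the law of $G$ are invariant, $\E[H_\mu(G)q(G)]$ does not change when a polynomial $q$ is replaced by its average under $K_n$. So $H_\mu$ is orthogonal to all polynomials of lower degree. This means that $H_\mu=\hat S_\mu$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{average}}
Identify $\PP_{n-1}$ with the subspace $\PP_{n-1}\oplus0$ of $\PP_n$, so that $\pi_{n-1}$ is an orthogonal projection. The polynomial
$$g(B)=\int_{K_n}S_\mu\big(\pi_{n-1}(UBU^*)\big)\,dU,\qquad B\in\PP_n,$$
is invariant and homogeneous of degree $\kappa|\mu|$. It is therefore a combination of the $S_\theta$ with $|\theta|=|\mu|$. For such a $\theta$, we use in turn the invariance of $S_\theta$ and of the scalar product, then (\ref{adjoint}) and (\ref{stable}), then Lemma \ref{ortho} in size $n-1$:
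$$[g,S_\theta]_{\PP_n}=[S_\mu\circ\pi_{n-1},S_\theta]_{\PP_n}=[S_\mu,S_\theta]_{\PP_{n-1}}=\delta_{\mu\theta}\,w_{N-c}(\mu).$$
The last equality also holds when $\theta$ has more than $\ell_{N-c}$ parts, since $S_\theta$ then vanishes on $\PP_{n-1}$. Lemma \ref{ortho} in size $n$ now gives
$$g=\frac{w_{N-c}(\mu)}{w_N(\mu)}\,S_\mu,$$
and we evaluate at $B=\Omega(\lambda)$. \qed

\section{Concluding remarks}

\subsection{The quaternionic and odd real cases}
In the proof of Proposition \ref{average}, the field only matters through $\kappa$ and the levels. The spaces $\PP_n(\H)$ and $\PP_{2n+1}(\R)$ share these data, which accounts for the agreement of their minor processes noted in \cite{Def}. The even rows of a quaternionic array are not realized as spectra in the proof. They come from using (\ref{step}) twice.

\subsection{Scope}
The paper \cite{Def} also studies rank one perturbations and generalized Laguerre ensembles, by means of tensor products. Those results are not considered here.

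\end{document}
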